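# Positivity of the parquet vertices and instabilities of a flat Fermi surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parquet equations for electrons whose Fermi surface has two parallel flat faces. Their instabilities have so far been found by numerical integration. We show that the equations preserve a cone of positive kernels that contains the repulsive Hubbard vertex. It follows, in any dimension $d\ge2$, that this vertex diverges at a nonzero temperature. At all scales, the spin-density wave dominates every other channel except $d$-wave singlet pairing. In two dimensions, that pairing is attractive at whatever scale the nesting is cut off. For attractive backward scattering, we prove that the ladder approximation gives the correct leading instability.

## I. Introduction

In a one-dimensional (1D) metal, the superconducting and density-wave logarithms compete. For repulsive backward scattering ($g_1>0$) without umklapp, the competition keeps the vertices bounded, and the metal is a Luttinger liquid [1]. A Fermi surface with two flat faces has the same two logarithms, but each vertex now depends on three momenta along the face.

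The parquet equations for this case go back to Dzyaloshinskii and Kats [2]. Zheleznyak, Yakovenko, and Dzyaloshinskii [3] completed them and integrated them numerically in two dimensions. They found an instability for every set of bare constants they tried. In the repulsive Hubbard model, it was a spin-density wave (SDW), replaced by $d$-wave superconductivity when the nesting was cut off.

Dusuel, Vistulo de Abreu, and Douçot [4] analyzed the problem with finitely many patches. They showed that the SDW regime of the Hubbard flow then gives way to $d$-wave pairing very close to the singularity. Two-loop corrections were studied in Ref. [5]. Mastropietro [6] constructed Luttinger-liquid fixed points for spinless fermions with strictly zero momentum transfer along the face. For ladders, the one-loop flow is known to derive from a cubic potential [7]. To our knowledge, the divergence of the Hubbard vertex has not been proved, and no exact ordering of the channels is known. The difficulty is that for $g_1>0$ the flow starts out as in the Luttinger liquid, with the backward scattering decreasing.

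In this paper, we treat the full momentum-dependent equations analytically and prove the following.

1. Without umklapp, the vertex diverges at a finite scale for all nonzero $(g_1,g_2)$ outside the wedge $0<g_2<g_1$, and also on the line $g_1=2g_2$. With umklapp, it diverges if $(2g_2-g_1)g_3^2\ge g_1^3$. This covers all three sets of constants whose flows are plotted in Ref. [3].
2. For $g_2\ge g_1\ge0$ without umklapp, the SDW susceptibility bounds all charge-density-wave (CDW) and triplet susceptibilities at every scale. The instability is the SDW or $d$-wave pairing. This holds also for a cone of momentum-dependent interactions.
3. For these constants in two dimensions, any cutoff of the nesting leaves an attractive $d$-wave channel.
4. For $g_1\le0$ without umklapp, the susceptibility that leads in the ladder approximation bounds all others and diverges.

The idea comes from geometry. The quadratic operation in the parquet equations is the one that Hamilton met in the Ricci flow, where it preserves positive curvature operators [8]. Larger invariant cones were found by Mok [9] and Wilking [10]; see also Ref. [11]. Our cone is modeled on sums of completely positive and completely copositive maps [12]. What is new here is that the spin structure of the Hubbard vertex provides such a splitting and that the flow respects it.

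We proceed from simpler cases to harder ones. Section II introduces the equations and the cones. Section III treats spinless fermions, and Sec. IV fermions with spin. We compare the channels in Sec. V, cut off the nesting in Sec. VI, and treat other couplings in Sec. VII.

## II. Parquet Equations and Two Kinds of Positivity

We keep two opposite faces, $+$ and $-$, with a constant Fermi velocity. The momentum along a face ranges over a compact convex set $\Omega=-\Omega$ of dimension $d-1$. We normalize $\int_\Omega dk=1$ and absorb the size of the face into $\xi$, which is proportional to the logarithm of the inverse temperature. For $d=2$ we take $\Omega=[-\frac12,\frac12]$. A dot denotes $\partial/\partial\xi$.

A vertex $a(1,2;3,4)$ describes the scattering $k_1\to k_3$ on the $+$ face and $k_2\to k_4$ on the $-$ face, with $k_1+k_2=k_3+k_4$. (Reference [3] lists the last two arguments in the opposite order.) All vertices are real and continuous and satisfy

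$$a(1,2;3,4)=a(3,4;1,2)=a(2,1;4,3)=a(-1,-2;-3,-4).\tag{2.1}$$

The two loops define the products

$$(a*b)(1,2;3,4)=\int dk_A\,a(1,2;A,B)\,b(A,B;3,4),$$
$$(a\circ b)(1,2;3,4)=\int dk_A\,a(1,B;A,4)\,b(A,2;3,B),\tag{2.2}$$

where $k_B$ is fixed by momentum conservation and $k_A,k_B\in\Omega$. The first is a product of symmetric operators on functions of $(k_1,k_2)$ at fixed $S=k_1+k_2$. The second is a product of symmetric operators on functions of $(k_1,k_4)$ at fixed $t=k_1-k_4$. The anticommutators $\{a,b\}_*$ and $\{a,b\}_\circ$ again obey (2.1). We put

$$a\#b=\tfrac12\big(\{a,b\}_\circ-\{a,b\}_*\big),\qquad a\square b=\tfrac12\big(\{a,b\}_\circ+\{a,b\}_*\big).$$

Without umklapp, the parquet equations [3] are

$$\dot\gamma_1=\{\gamma_1,\gamma_2\}_\circ-2\gamma_1\circ\gamma_1-\{\gamma_1,\gamma_2\}_*,\qquad
\dot\gamma_2=\gamma_2\circ\gamma_2-\gamma_2*\gamma_2-\gamma_1*\gamma_1 .\tag{2.3}$$

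The products are bounded in the maximum norm. Hence there is a unique solution on a maximal interval $[0,\xi_c)$, and

$$\max_i\max|\gamma_i|\ge\frac{\rm const}{\xi_c-\xi}\quad\text{if }\xi_c<\infty.\tag{2.4}$$

The triangular vertices obey $\dot T_i=f_iT_i$, and the susceptibilities are $\chi_i=\int_0^\xi d\zeta\int dk\,|T_i|^2$. The kernels are

$$f_{\rm SDW}=\gamma_2,\quad f_{\rm CDW}=\gamma_2-2\gamma_1,\quad f_{\rm TSC}=\gamma_1-\gamma_2,\quad f_{\rm SSC}=-\gamma_1-\gamma_2 .\tag{2.5}$$

The first two act at fixed $t$. The triplet (TSC) and singlet (SSC) pairing kernels act at fixed $S$. A positive eigenvalue means attraction. By (2.1), every vertex commutes with the exchange $\Sigma:(k_1,k_2)\to(k_2,k_1)$, so pairing splits into even and odd parts. As in Ref. [3], we call the odd singlet the $d$-wave.

We now define two closed convex cones.

- $a\in\mathcal P$ if, for each $q$, the kernel $a(k,k'+q;k+q,k')$ is positive semidefinite in $k,k'$. Equivalently, $a(1,2;3,4)=\langle y(1,3),y(4,2)\rangle$ for some Gram vectors $y$.
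- $a\in\mathcal Q$ if, for each $S$, the operator $a\Sigma$ is positive semidefinite. Equivalently, $a(1,2;3,4)=\langle v(1,2),v(4,3)\rangle$.

Gram vectors are set to zero when an argument leaves $\Omega$. A positive constant lies in both cones.

Let $D_a(k,k')=a(k,k';k',k)$. This is the density-wave kernel of $a$ at $t=0$, so $D_{a\circ b}=D_aD_b$ as a product of operators on $\Omega$. In either cone, $D_a$ is the squared length of the Gram vector. Thus $D_a\ge0$ pointwise, and

$$a(1,2;3,4)^2\le D_a(1,3)D_a(4,2)\ \text{ in }\mathcal P,\qquad a(1,2;3,4)^2\le D_a(1,2)D_a(4,3)\ \text{ in }\mathcal Q.\tag{2.6}$$

**Lemma 1.**

(a) If $a,b\in\mathcal P$, then $a\#b$ and $a\square b$ lie in $\mathcal P$.

(b) If $a\in\mathcal Q$, then $a\circ a\in\mathcal P$.

(c) If $a\in\mathcal P$ and $b\in\mathcal Q$, then $\{a,b\}_\circ\in\mathcal Q$.

(d) If $\dot w=-\{x,w\}_*+z$, where $x(\xi)$ is any vertex and $w(0),z(\xi)\in\mathcal Q$, then $w(\xi)\in\mathcal Q$.

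*Proof.* (a) Let $y$ and $y'$ be the Gram vectors of $a$ and $b$. For fixed $q$ and $p$, put

$$u_1(k)=y(k,k+p)\otimes y'(k+p,k+q),\qquad u_2(k)=y(k+q-p,k+q)\otimes y'(k,k+q-p).$$

Evaluate (2.2) at $(k,k'+q;k+q,k')$. The integral $\int dp\,\langle u_i(k),u_j(k')\rangle$ equals $a\circ b$, $b\circ a$, $a*b$, $b*a$ for $ij=11,22,12,21$, respectively. So $2\,a\#b$ and $2\,a\square b$ are integrals of the Gram kernels of $u_1-u_2$ and $u_1+u_2$.

(b) The integrand of $a\circ a$ is $\langle v(1,B)\otimes v(B,3),\,v(4,A)\otimes v(A,2)\rangle$. At fixed $k_1+k_B=k_4+k_A$, it has the form required in $\mathcal P$.

(c) The integrand of $a\circ b$ is $\langle y(1,A)\otimes v(A,2),\,y(4,B)\otimes v(B,3)\rangle$. At fixed $k_A-k_1=k_B-k_4$, it has the form required in $\mathcal Q$. The same holds for the integrand of $b\circ a$, which is $\langle v(1,B)\otimes y(B,2),\,v(4,A)\otimes y(A,3)\rangle$, at fixed $k_2-k_B=k_3-k_A$.

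(d) The operator $W=w\Sigma$ obeys $\dot W=-xW-Wx+z\Sigma$. With $U$ the propagator generated by $-x$,

$$W(\xi)=U(\xi,0)W(0)U(\xi,0)^{\sf T}+\int_0^\xi d\zeta\,U(\xi,\zeta)\,z(\zeta)\Sigma\,U(\xi,\zeta)^{\sf T}\ge0.\quad\blacksquare\tag{2.7}$$

Part (a) gives the pointwise bound

$$|D_{\{a,b\}_*}|\le D_aD_b+D_bD_a\qquad(a,b\in\mathcal P).\tag{2.8}$$

We shall use one principle repeatedly. If the right-hand side of an integrated flow equation maps a closed cone into itself, then the solution stays in that cone. Indeed, on successive short intervals it is the uniform limit of Picard iterates lying in the cone.

## III. Spinless Fermions

Without spin, the parquet equation is $\dot a=a\#a$. Define $(a,b)=\int dk_1dk_2dk_3\,ab$. Then $(a,b*c)=\int dS\,{\rm Tr}(abc)$ and $(a,b\circ c)=\int dt\,{\rm Tr}(abc)$, so $(a,b\#c)$ is symmetric in its three arguments. This is the continuum form of the potential structure of Ref. [7]. Also, $(a,b)\ge0$ for $a,b\in\mathcal P$, because it is an integral over $q$ of the trace of a product of two positive operators.

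**Lemma 2.** If $a\ne0$, then $a\#a\neq0$. If moreover $(a,a\#a)\ge0$, the solution of $\dot a=a\#a$ starting at $a$ diverges at a finite $\xi$. This applies to every nonzero $a\in\mathcal P$.

*Proof.* The forward elements of $a\circ a$ and $a*a$ are integrals of $a^2$. Therefore

$$\int dk\,dk'\,(k\cdot k')\,(a\#a)(k,k';k,k')=\int a^2\;k_1\cdot(k_4-k_2)=\tfrac12\int a^2\,|k_1-k_3|^2>0,\tag{3.1}$$

where we used $k_4-k_2=k_1-k_3$ and the first symmetry in (2.1). This proves the first claim.

For the second, we use Levine's concavity argument [13]. The function $N=(a,a)$ obeys $\dot N=2(a,\dot a)$ and $\ddot N=6(\dot a,\dot a)$. The Cauchy–Schwarz inequality gives $3\dot N^2\le2N\ddot N$, which says that $N^{-1/2}$ is concave. Since $\dot N(0)\ge0$ and $\ddot N(0)>0$, the slope of $N^{-1/2}$ is negative for small $\xi>0$. A positive concave function cannot then exist for all $\xi$. ∎

When $(a,a\#a)>0$, the tangent line shows that the lifetime is at most $(a,a)/(a,a\#a)$.

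**Lemma 3.** Let $\dot\beta=\beta\#\beta+Z$ on $[0,\xi_*)$, with $\beta(\xi),Z(\xi)\in\mathcal P$ and $\beta\not\equiv0$. Then $\xi_*<\infty$.

*Proof.* Choose $\xi_1$ with $\beta(\xi_1)\neq0$, and solve $\dot a=a\#a$ with $a(\xi_1)=\beta(\xi_1)$. By Lemma 1(a), $a\in\mathcal P$. The difference $e=\beta-a$ obeys $\dot e=(\beta+a)\#e+Z$, so $e\in\mathcal P$ too. By (2.6), $\max|a|\le\max D_a\le\max D_\beta$. Hence $a$ exists as long as $\beta$ does, and Lemma 2 applies. ∎

## IV. Fermions with Spin

Introduce $b=\gamma_2-\gamma_1$ and $w=\gamma_1$. Here $b$ is the amplitude for parallel spins, and $w$ multiplies twice the projector onto the singlet pair. Substitution in (2.3) gives

$$\dot b=b\#b+w\circ w,\qquad \dot w=\{b,w\}_\circ-\{b+w,\,w\}_* .\tag{4.1}$$

Every term has a form covered by Lemma 1. In particular, the term $-2w*w$, which drives the 1D decay of backward scattering, is a congruence and cannot destroy positivity.

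**Theorem 1.** Let $b(0)\in\mathcal P$ and $w(0)\in\mathcal Q$, not both zero. Then $b(\xi)\in\mathcal P$ and $w(\xi)\in\mathcal Q$ on $[0,\xi_c)$, and $\xi_c<\infty$.

*Proof.* Integrate the first equation of (4.1) directly. Write the second in the form (2.7), with $z=\{b,w\}_\circ$ and with $x=b+w$ taken from the true solution. By Lemma 1, the resulting integral equations map $\mathcal P\times\mathcal Q$ into itself, so this cone is invariant.

Next, $b\not\equiv0$. Otherwise $D_{w\circ w}=D_w^2$ would vanish, and with it $w$, by (2.6). Lemma 3 with $Z=w\circ w$ gives $\xi_c<\infty$. ∎

For constant couplings, the hypothesis reads $g_2\ge g_1\ge0$. It includes the repulsive Hubbard model, for which $b(0)=0$. Rescaling $\xi$ shows that $\xi_c\propto1/g$ there, so the vertex diverges at a temperature of the form $\mu e^{-{\rm const}/g}$.

The hypothesis also allows momentum dependence. One may add any even $V(k_3-k_1)\ge0$ to $b(0)$, and any positive-definite exchange function $J(k_1-k_4)$ to $w(0)$.

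## V. Competition of the Channels

We keep the hypothesis of Theorem 1 and write

$$B=D_b,\qquad E=D_w,\qquad A=B+E,\qquad W=w\Sigma\ge0 .$$

The kernel $A\ge0$ is the SDW kernel at $t=0$. Let $\lambda(\xi)$ be its largest eigenvalue, which is also its norm. Let $T$ solve $\dot T=AT$ with $T(0)=1$, so that $T\ge1$. Its susceptibility is $\chi_{\rm SDW}=\int_0^\xi\|T\|^2d\zeta$. The pairing kernels are

$$f_{\rm TSC}=-b,\qquad f_{\rm SSC}=-b-2W\ \ (\text{even}),\qquad f_{\rm SSC}=-b+2W\ \ (\text{odd}).\tag{5.1}$$

**Theorem 2.** Let $\xi<\xi_c$.

(a) Take an SDW, CDW, or TSC triangular vertex at any total momentum, with any initial form factor $|T_i(0)|\le1$. As a function of its two electron momenta, it obeys $|T_i(k,k')|\le\sqrt{T(k)T(k')}$. Consequently $\chi_i\le\chi_{\rm SDW}$.

(b) The kernels of these channels have norm at most $\lambda$. No eigenvalue of the even singlet kernel exceeds $\lambda$.

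*Proof.* The density-wave kernels are $b\pm w$. Let $\varphi>0$ be a function on $\Omega$. By (2.6) and the Cauchy–Schwarz inequality, at fixed $t$,

$$\int dk_3\,(|b|+|w|)\sqrt{\varphi(3)\varphi(2)}\le\sqrt{B\varphi(1)\,B\varphi(4)}+\sqrt{E\varphi(1)\,E\varphi(4)}\le\sqrt{A\varphi(1)\,A\varphi(4)} .\tag{5.2}$$

Likewise, at fixed $S$,

$$\int dk_3\,|b|\sqrt{\varphi(3)\varphi(4)}\le\sqrt{B\varphi(1)\,B\varphi(2)} .\tag{5.3}$$

Take $\varphi=T$. The right-hand sides are at most $\sqrt{\dot T(k)\dot T(k')}$, which is at most $\partial_\xi\sqrt{T(k)T(k')}$. Thus $\sqrt{T(k)T(k')}$ is a supersolution of the linear equation with kernel $|f_i|$. This gives the bound on $T_i$, and the Cauchy–Schwarz inequality gives the bound on $\chi_i$.

For $\lambda'>\lambda$, the function $\varphi=\sum_{n\ge0}(A/\lambda')^n1$ obeys $A\varphi\le\lambda'\varphi$. With this choice, (5.2) and (5.3) are Schur's test for the bound $\lambda'$ on the norms. The even singlet kernel lies below $-b$ by (5.1). ∎

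Only the $d$-wave escapes these bounds. Let $\lambda_d\ge0$ be the top of its spectrum, maximized over $S$. Let $W_e$ and $W_o$ be the even and odd parts of $W$, and put $\omega=\sup_S\|W_o\|$. By (5.1), $2W_o$ is the amount by which the $d$-wave attraction exceeds the odd triplet attraction.

**Theorem 3.** Either $\int_0^{\xi_c}\omega\,d\xi=\infty$, or

$$\chi_{\rm SDW}(\xi)\ge C_1\ln\frac1{\xi_c-\xi}-C_2\qquad(C_1>0).\tag{5.4}$$

In both cases, $\int_0^{\xi_c}(\lambda+\lambda_d)\,d\xi=\infty$.

*Proof.* From (4.1) and (2.8),

$$\dot B\le2B^2+E^2,\qquad \dot E=BE+EB-D_{\{b,w\}_*}-2D_{w*w}.\tag{5.5}$$

Here squares are operator products, and inequalities between kernels hold pointwise.

Let $m(\xi)$ be the smallest number such that $B\le m\,T\otimes T$ and $E\le m\,T\otimes T$. For a kernel $X$, write $[X]=XT\otimes T+T\otimes XT$. Then $\partial_\xi(T\otimes T)=[B]+[E]$. Bounding one factor in each product by $m\,T\otimes T$ gives

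$$2B^2\le m[B],\qquad 2E^2\le m[E],\qquad BE+EB\le m[E].\tag{5.6}$$

In the last inequality, it is the factor $B$ that is bounded.

Next, (2.6) gives $|w(p,p';k',k)|\le m\sqrt{T(p)T(p')T(k)T(k')}$. By (5.3), each of $|D_{b*w}|$ and $|D_{w*b}|$ is then at most $m\sqrt{T(k)T(k')\,BT(k)\,BT(k')}$. Hence

$$|D_{\{b,w\}_*}|\le m[B].\tag{5.7}$$

Finally, $D_{w*w}$ is the diagonal of the kernel of $W^2\Sigma=W_e^2-W_o^2$, and $E$ is the diagonal of $W$. The operator inequalities $W_e^2\ge0$ and $W_o^2\le\omega W_o\le\omega W$ pass to the diagonals of these continuous kernels. So

$$-2D_{w*w}\le2\omega E.\tag{5.8}$$

Inserting (5.6)–(5.8) in (5.5), we obtain

$$\dot B\le m\,\partial_\xi(T\otimes T),\qquad \dot E\le m\,\partial_\xi(T\otimes T)+2\omega E .$$

The function $m$ is a maximum of continuously differentiable functions over a compact set. For almost every $\xi$, its derivative is the derivative of $B/(T\otimes T)$ or $E/(T\otimes T)$ at a maximizing point. Thus $\dot m\le2\omega m$.

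Suppose that $\omega$ is integrable, so that $m\le\bar m$. Then $\dot T\le2\bar m\,T\|T\|^2$, whence $\max T\le e^{2\bar m\chi_{\rm SDW}}$. By (2.6),

$$\max|\gamma_i|\le2\bar m\,e^{4\bar m\chi_{\rm SDW}}.$$

Comparison with (2.4) proves (5.4).

If $\lambda+\lambda_d$ were integrable, then $\|T\|\le\exp\int\lambda\,d\xi$ would be bounded. Also $2\omega\le\lambda_d+\lambda$ would be integrable, by (5.1) and Theorem 2(b). This contradicts (5.4). ∎

The $d$-wave ending found for finitely many patches [4] suggests that the first alternative in Theorem 3 cannot be removed by inequalities of this kind alone.

## VI. Imperfect Nesting

Let $d=2$, and take constants $g_2\ge g_1\ge0$ with $g_2>0$. Following Ref. [3], we model a curvature of the faces by dropping all $\circ$ products for $\xi>\xi_0$, where $0<\xi_0<\xi_c$. Each pairing kernel then obeys $\dot f=f*f$. An eigenvalue $\Lambda>0$ at $\xi_0$ therefore produces a pole at $\xi_0+1/\Lambda$.

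**Theorem 4.** For every $\xi_0\in(0,\xi_c)$, the $d$-wave kernel at $S=0$ has a positive eigenvalue. The flow with the cutoff therefore ends at a finite $\xi$ in a superconducting pole. The $d$-wave singlet or the even triplet is among the first channels to reach it.

*Proof.* The last statement follows from (5.1). For the first, we follow a Kohn–Luttinger cusp [14] through the whole parquet flow.

Use the coordinates $S$, $t$, and $u=k_3-k_1$, with $|S|+|t|+|u|\le1$. By (2.1), vertices are even in each coordinate. At fixed $t$, a vertex is a kernel in $x,x'=(S\mp u)/2$, with $|x|,|x'|\le(1-|t|)/2$. At fixed $S$, it is a kernel in $r,r'=(t\mp u)/2$, with $|r|,|r'|\le(1-|S|)/2$.

Consider continuous vertices that are $C^1$ on each of the four closed regions cut out by the planes $S=0$ and $t=0$. We may differentiate (2.2) under the integral sign. The differentiated integrand is bounded and jumps at no more than two values of the integration variable, so its integral is continuous. Hence $a\circ b$ is $C^1$ on each side of $t=0$, and $a*b$ is $C^1$ on each side of $S=0$. The piecewise $C^1$ norm of either product is at most a constant times $\|a\|_{C^1}\max|b|+\|b\|_{C^1}\max|a|$. The solution thus keeps this regularity up to $\xi_c$.

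For $f=b\pm w$, define the cusp $\kappa_\pm(x,x')=-\partial_tf|_{t=0^+}$. By (4.1), $\dot f$ equals $f\circ f$ plus $*$ products. The latter are even in $t$ and $C^1$ across $t=0$, so they do not contribute to the cusp. Differentiating $f\circ f$, including its limits of integration, gives a closed equation:

$$\dot\kappa_\pm=A_\pm\kappa_\pm+\kappa_\pm A_\pm+\tfrac12\sum_{e=-1/2,\,1/2}A_\pm(x,e)A_\pm(e,x'),\qquad A_\pm=B\pm E,\qquad\kappa_\pm(0)=0.\tag{6.1}$$

Since $|A_-|\le A_+$, iteration gives $|\kappa_-|\le\kappa_+$. Moreover, $\dot B\ge E^2$ by Lemma 1(a), so $B>0$ everywhere for $\xi>0$. Then (6.1) gives $\kappa_+>0$. The singlet vertex $\Gamma=b+2w=-f_{\rm SSC}$ therefore has the cusp

$$\kappa=\tfrac12(3\kappa_+-\kappa_-)\ge\kappa_+>0 .$$

At $S=0$, the odd part of $\Gamma$ is $K(r,r')=\frac12[\Gamma(r,r')-\Gamma(r,-r')]$. Near $r=r'=\frac14$, the first term is $C^1$, because there $t\approx\frac12$. The second term has $t=r-r'$ and carries the cusp. At $r=\frac14$, as $h\to0^+$,

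$$K(r,r)+K(r+h,r+h)-2K(r,r+h)=-\kappa(\tfrac14,-\tfrac14)\,h+o(h)<0 .$$

So the continuous kernel $K$ is not positive semidefinite, and the odd part of $f_{\rm SSC}$ has a positive eigenvalue. ∎

For the Hubbard model with a small cutoff, the leading channel can be identified. To first order, $b=g^2\xi_0(1-|t|)$ and $w=g-2g^2\xi_0(1-|S|)$. On odd functions, $f_{\rm SSC}$ is $g^2\xi_0|r+r'|$. Its largest eigenvalue, reached at $S=0$, is $2g^2\xi_0/\pi^2$. On even functions, $f_{\rm TSC}$ equals $-g^2\xi_0(1-|r-r'|)$, which is nonpositive. The $d$-wave thus comes first, with a pole at $\xi\simeq\pi^2/(2g^2\xi_0)$. The linear dependence on $\xi_0$ fitted in Ref. [3] cannot extend to small $\xi_0$.

## VII. Other Values of the Coupling Constants

The charge and spin vertices $c=\gamma_2-\gamma_1/2$ and $s=-\gamma_1/2$ obey

$$\dot c=c\#c+3\,s\#s,\qquad \dot s=2\,c\#s+2\,s\square s .\tag{7.1}$$

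The particle-hole transformation of one face is $a^\theta(1,2;3,4)=a(1,-4;3,-2)$. It preserves (2.1) and exchanges the two products: $(a\circ b)^\theta=a^\theta*b^\theta$. Hence $(c,s)\to(-c^\theta,s^\theta)$ is a symmetry of (7.1). It sends $g_2$ to $g_1-g_2$, and it exchanges SDW with TSC and CDW with SSC. With these exchanges, Theorems 1–3 hold also for $g_2\le0\le g_1$.

**Theorem 5.** Let the bare constants be not all zero. Then $\xi_c<\infty$ in each of the following cases:

(a) $g_3=0$ and $g_1\le0$;

(b) $g_3=0$ and $g_1=2g_2>0$;

(c) $(2g_2-g_1)g_3^2\ge g_1^3$.

In case (a), the CDW susceptibility (if $2g_2\ge g_1$) or the SSC susceptibility (if $2g_2\le g_1$), at zero momentum along the face, bounds all others in the sense of Theorem 2(a) and diverges as in (5.4).

*Proof.* (a) By the symmetry, we may assume $c(0)\ge0$. Lemma 1(a) keeps $c$ and $s$ in $\mathcal P$. Since $s\#s\ne0$ unless $s=0$, we have $c\not\equiv0$. Lemma 3 with $Z=3\,s\#s$ gives $\xi_c<\infty$.

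Now let $A=D_c+3D_s$, the CDW kernel at $t=0$, and let $\dot T=AT$ with $T(0)=1$. The four kernels (2.5) are $c-s$, $c+3s$, $-c-s$, and $-c+3s$. By (2.6), each is bounded in modulus by $\sqrt{A(1,3)A(4,2)}$. The proof of Theorem 2(a) therefore applies to all of them.

For $f=c+3s$, Eq. (7.1) gives

$$\dot f=f\circ f-c*c-3\{c,s\}_*+3\,s*s .$$

By (2.8), $\dot A\le2A^2$. As in (5.6), the maximum of $A/(T\otimes T)$ cannot increase. The bound (5.4) follows as before.

(b) Solve the auxiliary system

$$\dot\beta=\beta\#\beta+w\circ w-(w\circ w)^\theta,\qquad \dot w=\{\beta,w\}_\circ-\{\beta+w+w^\theta,\,w\}_*,\tag{7.2}$$

with $\beta(0)=0$ and $w(0)=g_2$. For given $w$, the vertex $-\beta^\theta$ solves the same equation as $\beta$, so $\beta^\theta=-\beta$. Then $z=w^\theta$ obeys $\dot z=-\{\beta,z\}_*+\{\beta-w-z,z\}_\circ$. Adding the equations shows that $\gamma_2=\beta+w$ and $\gamma_1=w+z$ solve (2.3) with the required initial values.

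If $a\in\mathcal P$, then $a-a^\theta\in\mathcal P$. To see this, let $G(k,k')$ be the kernel of $a$ at transfer $q$, and put $Rk=-k-q$. The kernel of $a^\theta$ is $G(k,Rk')$, and $G(Rk,Rk')=G(k,k')$ by (2.1). Their difference is half the Gram kernel of the vectors $y(k,k+q)-y(Rk,Rk+q)$.

As in Theorem 1, Eq. (7.2) therefore preserves $\mathcal P\times\mathcal Q$. Since $\dot\beta(0)=g_2^2\,(1\#1)\neq0$, Lemma 3 shows that its solution diverges at a finite $\xi$. So does $D_{\gamma_2}=D_\beta+D_w$, because both terms are nonnegative and control $\beta$ and $w$ by (2.6).

(c) We use the standard one-loop result for current–current interactions [15]. A coupling $\Gamma=\sum g_{ab}X_a\otimes X_b$, where the $X_a$ are the one-particle matrices of the currents on each face, flows as

$$\dot\Gamma=-\tfrac12\sum g_{ab}\,g_{a'b'}\,[X_a,X_{a'}]\otimes[X_b,X_{b'}].$$

This is $\Gamma\#\Gamma$, with internal indices summed in (2.2). In the four-component Nambu basis, with spin matrices $\sigma$ and pseudospin matrices $\tau$, the bare vertex including umklapp is

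$$M=s\,\boldsymbol\sigma\otimes\boldsymbol\sigma+c\,\tau^z\otimes\tau^z+\tfrac12g_3\,(\tau^x\otimes\tau^x+\tau^y\otimes\tau^y).$$

For the internal indices alone, the flow is $\dot s=4s^2$, $\dot c=g_3^2$, $\dot g_3=4cg_3$, which are the 1D equations [1].

Lemma 2 holds unchanged when a trace over internal indices is included. For a constant vertex, the momentum integrals in the two channels are equal. Hence $(M,M\#M)$ is a positive multiple of $s^3+cg_3^2/4=[(2g_2-g_1)g_3^2-g_1^3]/8$, and Lemma 2 applies. ∎

Case (a) contains the attractive Hubbard model. Case (c) contains the Hubbard model with umklapp, $g_1=g_2=g_3$.

## VIII. Conclusions

The parquet equations for a flat Fermi surface preserve the positivity of the parallel-spin amplitude at fixed momentum transfer, together with the positivity of the exchanged singlet amplitude at fixed pair momentum. This turns the numerically observed instability of the repulsive Hubbard model [3] into a theorem, valid in any dimension $d\ge2$ and for a cone of momentum-dependent interactions. It also orders the channels at every scale. Without umklapp, the divergence is established for all nonzero constants with $|g_1|\le|g_2|$, and thus for the constants produced by any potential of one sign.

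Several questions remain open. We have not treated the wedge $0<g_2<g_1$ away from its central line, nor umklapp outside the region of Theorem 5(c). For $g_2\ge g_1>0$, we have reduced the instability to the SDW or the $d$-wave, but we have not proved that the SDW comes first, as the numerical solution [3] indicates. With a large cutoff $\xi_0$, we have not excluded that the even triplet precedes the $d$-wave. We have also not derived the mobile-pole form of the singularity. All statements concern the parquet approximation.
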